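\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Cl}{\mathcal{S}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}

\title{A Zero Test for Differential-Difference Algebraic Power Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Many power series of analysis and combinatorics are defined by polynomial
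  equations relating them to their derivatives and to their images under
  substitutions, such as shifts, dilations or Mahler operators. Exact
  computation with these series requires an algorithm deciding whether a
  polynomial expression in them vanishes. Such zero tests are known for
  differential equations, and for difference equations in one substitution
  tangent to the identity. We give one for nonlinear equations involving both
  the derivation and any number of commuting substitutions, under a mild
  independence hypothesis. The algorithm searches for finitely many expressions
  satisfying equations which force their order of vanishing to be either small
  or infinite. Such certificates are shown to exist by linearizing the ideal of
  all relations of the solution and, for substitutions of Mahler type, by an
  Artin--Rees argument. The same method decides identities between solutions of
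  guarded partial differential-difference systems in several variables.
\end{abstract}

\section{Introduction}
A functional equation, together with a few initial terms, is the usual finite
description of a power series. It allows one to compute as many coefficients as
desired, and thus to refute any false identity. Confirming a true identity is
harder, and an algorithm doing both is called a \emph{zero test}. For linear
equations, such tests are at the basis of the holonomic approach to special
functions~\cite{Z90,CS98}. For nonlinear differential equations, they go back to
Denef and Lipshitz~\cite{DL84}. They were developed by Shackell~\cite{S93},
P\'eladan-Germa~\cite{P95} and van der Hoeven~\cite{H19}, and recently extended
to transseries~\cite{CFH26}.

Less is known when the equations also involve a substitution
$f(x)\mapsto f(g(x))$, as do those defining Stirling's series, the solutions of
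discrete Painlev\'e equations, the Poincar\'e and B\"ottcher functions of
dynamics, or the generating series of unordered binary trees. The closest result
is due to van der Hoeven and Pogudin~\cite{HP21}, who treat nonlinear difference
equations in one substitution tangent to the identity; see also~\cite{K07} for
sequences given by nested recurrences. To our knowledge, the problem has remained
open for general nonlinear equations mixing substitutions with the derivation.
Two difficulties appear when one tries to extend the known methods.

One of them is that these methods rely on existence theorems. Typically, they
reduce the question to a single equation, show that it has a solution close to
the given series, and conclude that the two coincide. With two operators, one is
led instead to overdetermined partial systems, and solvability questions for such
systems are undecidable in closely related settings~\cite{DL84,PSW20}. Our
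algorithm never constructs a solution. It looks for finitely many expressions
$z_1,\ldots,z_t$, including the one to be tested, such that a linear operator
applied to each $z_i$ gives something quadratic in the $z_j$. If the $z_j$ all
vanish to a high enough order, a comparison of valuations shows that they are
zero.

The other difficulty comes from substitutions such as $x\mapsto x^2$. The linear
term $z(x^2)$ has the same valuation as the quadratic term $z(x)^2$, so that the
comparison fails unless the operator also involves $z$ or its derivatives without
substitution. We show that this can always be arranged, by an Artin--Rees lemma
for the ring of operators.

Our main result, Theorem~\ref{thm:main}, is a zero test for the solutions of
polynomial systems in $x\,d/dx$ and an admissible family of commuting
substitutions, provided that the linearized system is nonsingular. Admissible
families include any number of independent shifts, of independent dilations, or
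of Mahler operators. The hypothesis on the linearization cannot be dropped.
However, for invertible substitutions, or for one Mahler operator, it excludes no
series: every series satisfying a nontrivial equation satisfies a nonsingular
one. For dilations by arbitrary algebraic numbers, the problem contains the
Skolem problem, and in this case alone we use its recent
solution~\cite{Sk26,B26}. We also obtain a zero test for guarded systems in
several variables, Theorem~\ref{thm:guarded}.

Section~\ref{sec:equations} fixes the notations and works out an example. We study
the relations satisfied by a tuple of series in Section~\ref{sec:relations}, and
derive a general criterion in Section~\ref{sec:certificates}. It is applied to
guarded systems in Section~\ref{sec:guarded}, and to substitutions in
Section~\ref{sec:substitutions}.

\section{Differential-difference equations}
\label{sec:equations}
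The constructions of this section are standard in differential and difference
algebra~\cite{Ko73,C70,J69}. We present them in a form which covers both of our
applications.

\subsection{Operators on power series}
Let $C$ be a computable field of characteristic zero and $F=C((x))$. We write $v$
for the $x$-adic valuation, with $v(0)=\infty$. A series is \emph{computable} when
it is given by a lower bound on its valuation and a program for its coefficients.
One can then decide whether $v(z)>N$ for a given integer $N$, and semi-decide
whether $z\neq0$.

\begin{definition}
  \label{def:setting}
  A \emph{setting} consists of a field $k$ with $C(x)\subseteq k\subseteq F$ and
  maps $\delta_1,\ldots,\delta_m:F\to F$ preserving $k$, each of which is a
  derivation or a field endomorphism. Writing
  $\delta^\alpha=\delta_1^{\alpha_1}\cdots\delta_m^{\alpha_m}$ for
  $\alpha\in\N^m$, we require that
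  \begin{enumerate}[(a)]
  \item $v(\delta_iz)\geq v(z)$ for all $z\in C[[x]]$;
  \item either the $\delta_i$ pairwise commute, or
    $\delta_i\delta_j\in k^\times\delta_j\delta_i$ for all $i,j$ and the maps
    $\delta^\alpha$ are linearly independent over $F$;
  \item $k$ is a computable field on which the $\delta_i$ are computable, one can
    compute the series expansion of an element of $k$, and one can compute
    $\delta_iz$ from a computable series $z$.
  \end{enumerate}
\end{definition}

In both cases of (b), the finite formal sums $\sum_\alpha a_\alpha\delta^\alpha$
with $a_\alpha\in F$, called \emph{operators}, form a ring $F[\delta]$ acting on
$F$. Its product is determined by the relations in (b), together with
$\delta_ia=a\delta_i+\delta_i(a)$ for a derivation and
$\delta_ia=\delta_i(a)\delta_i$ for an endomorphism. It follows that, for
$a\neq0$,
\begin{equation}
  \label{eq:leading}
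  \delta^\alpha\cdot a\delta^\beta
  =a'\delta^{\alpha+\beta}+(\text{terms of smaller total degree}),
  \qquad a'\neq0.
\end{equation}
If $K\supseteq k$ is a subfield stable under the $\delta_i$, the operators with
coefficients in $K$ form a subring $K[\delta]$. We order exponents by total degree
and then lexicographically. By~\eqref{eq:leading}, leading exponents add under
multiplication.

\subsection{Polynomials and their linearization}
Fix unknowns $Y_1,\ldots,Y_n$, and let $\Pol$ be the commutative polynomial ring
over $k$ in the variables $\delta^\alpha Y_l$. Each $\delta_i$ extends from $k$ to
$\Pol$, as a derivation or a ring endomorphism, by sending $\delta^\alpha Y_l$ to
the linear combination of variables obtained by expanding $\delta_i\delta^\alpha$
in $k[\delta]$. The polynomials $\delta^\alpha Q$ are the \emph{transforms} of
$Q\in\Pol$.

A tuple $y\in F^n$ gives an evaluation morphism $Q\mapsto Q(y)$ from $\Pol$ to
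$F$, which commutes with the $\delta_i$. We use the following notations
throughout:
\begin{itemize}
\item $I$ is its kernel, the prime ideal of \emph{relations} of $y$;
\item $K\subseteq F$ is the field of fractions of its image;
\item $R=K[\delta]$, and $e_1,\ldots,e_n$ is the standard basis of the left module
  $R^n$.
\end{itemize}
The \emph{linearization} of $Q\in\Pol$ at $y$ is
\[
  dQ=\sum_{\alpha,l}\frac{\partial Q}{\partial(\delta^\alpha Y_l)}(y)\;
  \delta^\alpha e_l\ \in R^n.
\]
It is $k$-linear and satisfies
\begin{equation}
  \label{eq:d}
  d(QQ')=Q(y)\,dQ'+Q'(y)\,dQ,
  \qquad
  d(\delta_iQ)=\delta_i\cdot dQ.
\end{equation}
The second formula holds for variables and for elements of $k$ by definition, and
it is preserved under sums and products by the first one.

A \emph{system} is a finite list $P=(P_1,\ldots,P_s)$ of elements of $\Pol$. When
$y$ is a solution of $P$, its \emph{linearized module} is
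\[
  M=R^n\big/(R\,dP_1+\cdots+R\,dP_s).
\]
The \emph{zero test problem} is the following: given $P$, a computable solution
$y$ and $Q\in\Pol$, decide whether $Q(y)=0$.

\subsection{Toward certificates}
\label{sec:example}
Take $\theta=x\,d/dx$ and $\sigma f(x)=f(2x)$. Let $y=x+O(x^2)$ satisfy the
duplication formula of the tangent, and let us show that it also satisfies its
differential equation. We thus set
\[
  P=(1-Y^2)\,\sigma Y-2Y,
  \qquad
  Q=\theta Y-x(1+Y^2).
\]
Expanding both sides, one checks the identity
\[
  \bigl((1-Y^2)\,\sigma-2(1+Y\sigma Y)\bigr)\,Q=\theta P-2x(Y+\sigma Y)\,P
\]
in $\Pol$. Evaluated at $y$, the operator on the left annihilates $Q(y)$. It sends
a series $ax^w+\cdots$ to $(2^w-2)ax^w+\cdots$, so that it annihilates no nonzero
series of valuation at least $2$. Since $Q(y)=O(x^2)$, we get $Q(y)=0$.

We will show that every true identity has a proof of this kind, if one allows
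proving several identities at once, with error terms which are quadratic in them.

\section{The ideal of relations}
\label{sec:relations}

\subsection{Noetherian rings of operators}
We first record the usual Gr\"obner basis argument, see for instance~\cite{KW90}.

\begin{lemma}
  \label{lem:noetherian}
  Let $A$ be a ring containing a field $K$, with a left $K$-basis indexed by a
  finitely generated submonoid $\Lambda$ of some $\N^p$. Suppose that the product
  of two nonzero elements is nonzero, with leading exponent the sum of their
  leading exponents. Then $A$ is left Noetherian.
\end{lemma}
\begin{proof}
  The set of leading exponents of the nonzero elements of a left ideal $J$ is
  stable under addition of elements of $\Lambda$. Since $\Lambda$ is a quotient of
  some $\N^q$, Dickson's lemma shows that this set is a finite union of sets
  $\lambda_i+\Lambda$. Choose $f_i\in J$ with leading exponent $\lambda_i$. The
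  leading term of any nonzero element of $J$ can be cancelled by a left multiple
  of some $f_i$. Exponents being well-ordered, the $f_i$ generate $J$.
\end{proof}

A left Noetherian domain satisfies the left Ore condition~\cite{MR87}. Over such
a ring, the elements of a module which are annihilated by some nonzero element
thus form a submodule, and an extension of torsion modules is a torsion module.

\subsection{A local basis}
The ring $\Pol$ is not Noetherian. Nevertheless, after localization, $I$ is
generated by the transforms of finitely many relations, and its square is
detected by linearization. The proof is a variant of the construction of
characteristic sets~\cite{Ko73,C70}. We write $[Q_1,\ldots,Q_t]$ for the ideal of
$\Pol$ generated by all the transforms of the $Q_j$.

\begin{proposition}
  \label{prop:basis}
  For any $y\in F^n$, there are $Q_1,\ldots,Q_t\in I$ with the following property:
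  for every $f\in I$ with $df=0$, there is $h\in\Pol\setminus I$ such that
  $hf\in[Q_1,\ldots,Q_t]^2$.
\end{proposition}
\begin{proof}
  Order the variables $\delta^\alpha Y_l$ by $\alpha$ and then by $l$, so that
  each has finitely many predecessors. A \emph{witness} for a variable $u$ is a
  relation $T\in I$ which only involves variables $\leq u$ and satisfies
  $(\partial T/\partial u)(y)\neq0$. Call $u$ \emph{principal} if it has a
  witness. This happens if and only if $u(y)$ is algebraic over the field
  generated over $k$ by the values of the preceding variables. Indeed, a witness
  specializes to a nonzero polynomial with root $u(y)$. Conversely, clearing the
  denominators of the minimal polynomial of $u(y)$, which is separable, gives a
  witness.

  If $T$ is a witness for $\delta^\alpha Y_l$, then $\delta^\beta T$ is a witness
  for $\delta^{\alpha+\beta}Y_l$. Namely, it belongs to $I$, it involves no larger
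  variable by~\eqref{eq:leading}, and $d(\delta^\beta T)=\delta^\beta dT$ has a
  nonzero coefficient at $\delta^{\alpha+\beta}e_l$. By Dickson's lemma, there are
  therefore $Q_1,\ldots,Q_t\in I$ such that every principal variable $u$ has a
  witness $T_u$ which is a transform of some $Q_j$. The vectors $dT_u$ have
  distinct leading positions, and are thus linearly independent over $K$.

  Let now $f\in I$ with $df=0$. Choose $N$ such that $f$ lies in the ring $\Pol_N$
  of polynomials in the first $N$ variables, and let $p$ be the number of
  principal variables among them. The localization of $\Pol_N$ at $I\cap\Pol_N$ is
  a regular local ring, with maximal ideal $\n$. Its residue field has
  transcendence degree $N-p$ over $k$, so that $\n/\n^2$ has dimension $p$. The
  derivation $d$ extends to this local ring and vanishes on $\n^2$. Hence the $p$
  corresponding witnesses $T_u$ are independent in $\n/\n^2$, and they generate
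  $\n$ by Nakayama's lemma. Write $f=\sum_uc_uT_u$. Then
  $0=df=\sum_uc_u(y)\,dT_u$, so that every $c_u$ lies in $\n$. Thus $f$ is a
  combination of products $T_uT_{u'}$, and we take for $h$ a common denominator of
  the coefficients.
\end{proof}

\begin{remark}
  We do not claim that the $Q_j$ can be computed. Only their existence is used, to
  show that a search terminates.
\end{remark}

\section{Certificates of vanishing}
\label{sec:certificates}

\subsection{Definition and soundness}
In Section~\ref{sec:example}, we used an operator which does not increase large
valuations by much. We need to be able to recognize such operators from finitely
many terms of their coefficients.

\begin{definition}
  A \emph{bound} for $E\in F[\delta]$ is a pair of integers $(w_0,e)$, with
  $w_0\geq0$, such that
  \[
    v(Ez)\leq v(z)+e
    \qquad\text{for all $z\in F$ with $w_0\leq v(z)<\infty$.}
  \]
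  A set $\Cl\subseteq F[\delta]$ is a \emph{controlled class} when it is stable
  under left multiplication by $F^\times$ and there is a procedure which, given an
  operator $E$ with computable coefficients, halts if and only if $E\in\Cl$, and
  then returns a bound for $E$.
\end{definition}

We fix a controlled class $\Cl$, a system $P$ and a computable solution $y$. A
finite sum $E=\sum_\alpha a_\alpha\delta^\alpha$ with $a_\alpha\in\Pol$ acts on
$\Pol$, and has a value $E(y)=\sum_\alpha a_\alpha(y)\delta^\alpha$ in $R$.

\begin{definition}
  A \emph{certificate} consists of a list $Q_1,\ldots,Q_t\in\Pol$ together with,
  for each $i$, an identity in $\Pol$ of the form
  \begin{equation}
    \label{eq:certificate}
    E_iQ_i=\sum_jA_{ij}P_j
    +\sum_{j,j',\beta,\gamma}h_{ijj'\beta\gamma}\,
    (\delta^\beta Q_j)(\delta^\gamma Q_{j'}).
  \end{equation}
  Here the sums are finite, the $h_{ijj'\beta\gamma}$ belong to $\Pol$, the
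  operators $E_i$ and $A_{ij}$ have coefficients in $\Pol$, and $E_i(y)\in\Cl$.
\end{definition}

\begin{lemma}
  \label{lem:sound}
  From a certificate, one can compute an integer $N$ such that, if $v(Q_j(y))>N$
  for all $j$, then $Q_j(y)=0$ for all $j$.
\end{lemma}
\begin{proof}
  Compute a bound $(w_0,e)$ common to the $E_i(y)$, and an integer $c$ such that
  all the $h_{ijj'\beta\gamma}(y)$ have valuation at least $-c$. Set
  $N=\max(w_0,e+c)$ and $z_j=Q_j(y)$. Suppose that $\mu=\min_jv(z_j)$ is finite
  and larger than $N$, and choose $i$ with $v(z_i)=\mu$.
  Evaluate~\eqref{eq:certificate} at $y$. The first sum vanishes, and every
  $\delta^\beta z_j$ has valuation at least $\mu$ by
  Definition~\ref{def:setting}(a). Hence
  \[
    \mu+e\geq v(E_i(y)z_i)\geq2\mu-c,
  \]
  which contradicts $\mu>e+c$.
\end{proof}

\subsection{Completeness}
The existence of certificates only depends on a property of the linearized module
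$M$. We say that $M$ is \emph{$\Cl$-torsion} when each of its elements is
annihilated by some operator in $\Cl\cap R$.

\begin{lemma}
  \label{lem:complete}
  Suppose that $M$ is $\Cl$-torsion. Every $Q\in I$ occurs in the list of a
  certificate all of whose members belong to $I$.
\end{lemma}
\begin{proof}
  Let $Q_1,\ldots,Q_t$ be the list given by Proposition~\ref{prop:basis}, extended
  with $Q$, and fix $i$. By hypothesis, there are $E\in\Cl\cap R$ and $A_j\in R$
  such that
  \[
    E\,dQ_i=\sum_jA_j\,dP_j.
  \]
  After multiplication on the left by a common denominator, $E$ and the $A_j$ are
  the values at $y$ of operators $\tilde E$ and $\tilde A_j$ with coefficients in
  $\Pol$. Let $f=\tilde EQ_i-\sum_j\tilde A_jP_j$, which belongs to $I$. For
  $a\in\Pol$ and $T\in I$, the formulas~\eqref{eq:d} give
  $d(a\,\delta^\alpha T)=a(y)\,\delta^\alpha dT$. Therefore $df=0$, and there is
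  $h\notin I$ with $hf\in[Q_1,\ldots,Q_t]^2$. This is an identity of the
  form~\eqref{eq:certificate} with $E_i=h\tilde E$, whose value $h(y)E$ belongs to
  $\Cl$.
\end{proof}

\begin{theorem}
  \label{thm:criterion}
  Given a setting and a controlled class $\Cl$, there is an algorithm which solves
  the zero test problem for all inputs whose linearized module is $\Cl$-torsion.
\end{theorem}
\begin{proof}
  We run two searches in parallel. The first one computes the coefficients of
  $Q(y)$ and answers $Q(y)\neq0$ if it finds a nonzero one.

  The second one enumerates all finite lists containing $Q$, together with
  candidate identities~\eqref{eq:certificate}. Those are checked by expansion in
  $\Pol$, which only requires computing in $k$. For each valid candidate, it
  starts the procedure of $\Cl$ on the operators $E_i(y)$, interleaving all these
  computations. When the procedure has halted for all the operators of some
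  candidate, it computes the integer $N$ of Lemma~\ref{lem:sound}, and answers
  $Q(y)=0$ if $v(Q_j(y))>N$ for all $j$.

  Any answer is correct by Lemma~\ref{lem:sound}. The first search succeeds when
  $Q(y)\neq0$, and the second one succeeds when $Q(y)=0$ by
  Lemma~\ref{lem:complete}.
\end{proof}

\section{Guarded systems}
\label{sec:guarded}
We begin with the simpler application of the criterion. In this section, the
$\delta_i$ commute with each other and with multiplication by $x$. Typically, $C$
is a field of functions of further variables, the $\delta_i$ are partial
derivations or substitutions in those variables, and $k=C(x)$.

\begin{definition}
  A system is \emph{guarded} when it has the form $Y_l=a_l+xH_l$ for
  $1\leq l\leq n$, where $a_l\in k\cap C[[x]]$ and $H_l\in\Pol$ has coefficients
  in $k\cap C[[x]]$.
\end{definition}

By Definition~\ref{def:setting}(a), the right-hand side is a contraction of
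$C[[x]]^n$. A guarded system thus has a unique solution there, which is computed
by iteration. Examples include the equation $y(u)=u+xy(u)^2+xy(u+1)$ counting
$\lambda$-terms over $u$ free variables, and the equation
$y(u)=1+xu\,y(u)\,y(qu)$ counting Dyck paths by area. The singularly perturbed
Riccati equation $y^2+x\,\partial_uy=V(u)$, with $V\neq0$, becomes guarded after
the change of unknown $y=\sqrt V+xz$.

Let $\Cl_1$ be the set of operators $h(1-xB)$ with $h\in F^\times$ and $B$ an
operator with coefficients in $C[[x]]$. These are the operators in which the
coefficient of $\delta^0$ is nonzero and has strictly smaller valuation than all
the other ones. This condition is semi-decidable, and $(0,v(h))$ is a bound, so
that $\Cl_1$ is a controlled class.

\begin{lemma}
  \label{lem:guarded}
  The linearized module of a guarded system is $\Cl_1$-torsion.
\end{lemma}
\begin{proof}
  Let $O=K\cap C[[x]]$, so that $K=O[1/x]$. The operators with coefficients in $O$
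  form a ring $O[\delta]$, in which $x$ is central. Let us show that it is left
  Noetherian. To a nonzero operator, associate the pair in $\N^m\times\N$ formed
  by its leading exponent and the valuation of its leading coefficient. The
  endomorphisms among the $\delta_i$ fix $x$ and send units of $C[[x]]$ to units,
  so that they preserve $v$. Left multiplication by $x^j\delta^\alpha$ therefore
  adds $(\alpha,j)$ to the pair. Moreover, if the pair of $f$ is componentwise at
  least the one of $f'$, a left multiple of $f'$ in $O[\delta]$ has the same
  leading term as $f$. We conclude by Dickson's lemma, as in
  Lemma~\ref{lem:noetherian}.

  Let $M_0\subseteq M$ be the $O[\delta]$-submodule generated by the $e_l$. In $M$
  we have $x^{-1}e_l=dH_l\in M_0$. Thus $M_0$ is stable under $x^{-1}$, and
  $M=M_0$ is a Noetherian $O[\delta]$-module. For $\rho\in M$, the increasing
  chain of submodules $O[\delta]\,x^{-N}\rho$ is then stationary. Hence
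  $x^{-N-1}\rho=Bx^{-N}\rho$ for some $N$ and some $B\in O[\delta]$, that is,
  $(1-xB)\rho=0$.
\end{proof}

Together with Theorem~\ref{thm:criterion}, this gives:

\begin{theorem}
  \label{thm:guarded}
  Given a guarded system and $Q\in\Pol$, one can decide whether $Q$ vanishes at
  the solution of the system.
\end{theorem}

\section{A zero test for commuting substitutions}
\label{sec:substitutions}
We now turn to operators acting on $x$ itself, and to equations which may be
implicit. We take $C=\Qbar\subset\mathbb{C}$ and $\theta=x\,d/dx$.

\subsection{Substitutions and regular solutions}
A nonzero series $g\in xC[[x]]$ defines the \emph{substitution} $f\mapsto f\circ g$
of $F$. It is \emph{expanding} when $v(g)\geq2$. Otherwise it is
\emph{invertible}, and $g'(0)$ is its \emph{multiplier}.

\begin{definition}
  \label{def:admissible}
  A family $\sigma_1,\ldots,\sigma_r$ of substitutions is \emph{admissible} when
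  \begin{itemize}
  \item the $\sigma_i$ pairwise commute;
  \item the series $g_\alpha=\sigma^\alpha(x)$, for $\alpha\in\N^r$, are pairwise
    distinct;
  \item the multipliers of the invertible $\sigma_i$ generate a torsion-free
    subgroup $\Gamma$ of $C^\times$.
  \end{itemize}
\end{definition}

The following families are admissible:
\begin{itemize}
\item the shifts $x\mapsto x/(1+a_ix)$, which translate $1/x$ by $a_i$, when the
  $a_i$ are linearly independent over $\Q$;
\item the dilations $x\mapsto q_ix$, when the $q_i$ are multiplicatively
  independent;
\item the Mahler operators $x\mapsto x^{p_i}$ for distinct primes $p_i$;
\item any single substitution which is expanding, or has a multiplier which is not
  a root of unity, or has multiplier $1$ and is not the identity.
\end{itemize}

We fix an admissible family, and a field $k$ which is stable under $\theta$ and
the $\sigma_i$ and satisfies Definition~\ref{def:setting}(c). One can take
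$k=C(x)$ when the $\sigma_i(x)$ are rational functions. Then
$(\delta_1,\ldots,\delta_m)=(\sigma_1,\ldots,\sigma_r,\theta)$ is a setting.
Indeed, (a) is clear. For (b), the chain rule gives
$\theta\sigma_i=(\theta g/g)\,\sigma_i\theta$ with $g=\sigma_i(x)$. Moreover
\begin{equation}
  \label{eq:monomial}
  \sigma^\alpha\theta^j(x^w)=w^jg_\alpha^w,
\end{equation}
and the sequences $(w^jg_\alpha^w)_{w\in\N}$ are linearly independent over $F$,
because the $g_\alpha$ are distinct nonzero elements of a field of characteristic
zero.

Every operator decomposes as $E=E_0+E_+$, where $E_0$ collects the monomials
containing no expanding substitution. Accordingly, $R=R_0\oplus\m$, where $R_0$ is
a subring and $\m$ a two-sided ideal. The ideal $\m^N$ is spanned over $K$ by the
monomials of degree at least $N$ in the expanding substitutions. By
Lemma~\ref{lem:noetherian}, $R_0$ is a left Noetherian domain.

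\begin{definition}
  A solution $y$ of a system $P$ is \emph{regular} when $M/\m M$ is a torsion
  $R_0$-module.
\end{definition}

Equivalently, the matrix with rows $(dP_j)_0$ has rank $n$ over the skew field of
fractions of $R_0$. For one equation in one unknown, this means that some partial
derivative of $P$, with respect to a variable containing no expanding
substitution, does not vanish at $y$. Series which are regular solutions of
separate equations form a regular solution of the system made of these equations.

\begin{proposition}
  \label{prop:regular}
  Suppose that all the $\sigma_i$ are invertible, or that $k=C(x)$ and the family
  consists of one Mahler operator $x\mapsto x^b$. Every $y\in F$ which satisfies a
  nonzero equation is a regular solution of some equation.
\end{proposition}
\begin{proof}
  Let $P\in I$ be nonzero, of minimal total degree. Its partial derivative with
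  respect to any variable occurring in it is nonzero and of smaller degree, and
  thus does not vanish at $y$. This settles the first case.

  In the second case, we can suppose that $P$ has coefficients in $C[x]$. Let $i$
  be minimal such that some variable $\sigma^i\theta^jY$ occurs in $P$, and write
  $P=\sum_{0\leq a<b^i}x^a\sigma^i(P_a)$. The series $x^a\sigma^i(P_a(y))$ have
  disjoint supports, so that all the $P_a$ belong to $I$. One of them involves a
  variable $\theta^jY$. It also has minimal degree, and we conclude as before.
\end{proof}

\subsection{Indicial functions}
The effect of an operator on large valuations is described by an analogue of the
indicial polynomial, which plays the same role in~\cite{DL84,H19,HP21}. Here it is
an \emph{exponential polynomial} over $\Gamma$, that is, a finite sum
$p(w)=\sum_{\lambda\in\Gamma}f_\lambda(w)\lambda^w$ with $f_\lambda\in C[w]$. Such
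a function vanishes identically on $\N$ only if all the $f_\lambda$ are zero.

\begin{lemma}
  \label{lem:zeros}
  Given a nonzero exponential polynomial $p$ over $\Gamma$, one can compute $w_0$
  such that $p(w)\neq0$ for all integers $w\geq w_0$.
\end{lemma}
\begin{proof}
  Suppose first that $1$ is the only element of modulus $1$ in $\Gamma$. This
  holds when $\Gamma$ is trivial, consists of positive reals, or is generated by
  one $q$ with $|q|\neq1$. The $\lambda$ occurring in $p$ then have distinct
  moduli, and the term with the largest one exceeds the sum of the others from a
  computable point on.

  In general, no quotient of two distinct $\lambda$ is a root of unity, so that
  $p$ has finitely many zeros in $\N$ by the Skolem--Mahler--Lech
  theorem~\cite{EPSW03}. The product of the Galois conjugates of $p$, multiplied
  by $ab^w$ for suitable positive integers $a$ and $b$, is an integer linear
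  recurrence sequence with the same zeros. By~\cite[Theorem~1.1]{Sk26}, see
  also~\cite{B26}, there is an algorithm computing the zero set of such a
  sequence, as the union of a finite set and finitely many arithmetic
  progressions. This gives $w_0$.
\end{proof}

Let $\Cl_2$ be the set of operators $E\in F[\delta]$ with $E_0\neq0$.

\begin{lemma}
  \label{lem:indicial}
  For $E\in\Cl_2$, there are integers $e$ and $w_0\geq0$ and an exponential
  polynomial $p$ such that, for all $w\geq w_0$ and all $z=z_wx^w+O(x^{w+1})$,
  \[
    p(w)\neq0
    \qquad\text{and}\qquad
    Ez=p(w)\,z_w\,x^{w+e}+O(x^{w+e+1}).
  \]
  Moreover, $\Cl_2$ is a controlled class.
\end{lemma}
\begin{proof}
  Let $-c$ be a lower bound for the valuations of the coefficients of $E$. If
  $\sigma^\alpha$ contains no expanding substitution, then
  $g_\alpha=\lambda x(1+h)$ with $\lambda\in\Gamma$ and $h\in xC[[x]]$, and
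  $g_\alpha^w=\lambda^wx^w\sum_i\binom wih^i$. By~\eqref{eq:monomial}, we thus
  have
  \[
    E_0(x^w)=\sum_{\nu\geq-c}p_\nu(w)\,x^{w+\nu}
    \qquad(w\in\N),
  \]
  where each $p_\nu$ is an exponential polynomial over $\Gamma$, which can be
  computed from finitely many terms of the coefficients of $E$. By the
  independence of the sequences~\eqref{eq:monomial}, the $p_\nu$ are all zero if
  and only if $E_0=0$.

  The procedure computes the successive $p_\nu$ until it finds a nonzero one, say
  $p=p_e$, which happens exactly when $E\in\Cl_2$. It then uses
  Lemma~\ref{lem:zeros} to choose $w_0>e+c$ beyond the zeros of $p$. Since $E_0$
  is $C$-linear and continuous, $E_0z$ has the required form. Finally,
  $v(E_+z)\geq2w-c>w+e$. In particular, $(w_0,e)$ is a bound for $E$. Stability
  under multiplication by $F^\times$ is clear.
\end{proof}

As a first consequence, the series that we consider have finite descriptions.

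\begin{proposition}
  \label{prop:computable}
  A regular solution $y\in F$ of one equation $P$ is computable.
\end{proposition}
\begin{proof}
  Apply Lemma~\ref{lem:indicial} to $E=dP$. Let $y_{<w}$ be the truncation of $y$
  below $x^w$, and $z=y-y_{<w}$. For $w\geq0$, Taylor's formula gives
  $P(y_{<w})=-Ez+O(x^{2w-c})$, for some constant $c$. For all large $w$, the
  coefficient of $x^{w+e}$ in $P(y_{<w})$ is therefore $-p(w)y_w$, with
  $p(w)\neq0$. This computes $y$ from $P$, $p$, $e$ and finitely many initial
  terms.
\end{proof}

\subsection{A zero test for regular solutions}
It remains to check the hypothesis of Theorem~\ref{thm:criterion}. When there is
no expanding substitution, $\m=0$ and it is exactly the definition of regularity.
In general, we rely on the following form of the Artin--Rees lemma, proved in the
classical way through the Rees ring~\cite{MR87}.

\begin{lemma}
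  \label{lem:artin-rees}
  For every submodule $M'$ of $M$, there is $N$ such that
  $M'\cap\m^NM\subseteq\m M'$.
\end{lemma}
\begin{proof}
  Let $T$ be a central indeterminate and $\tilde R=\bigoplus_{N\geq0}\m^NT^N$.
  This ring has a left $K$-basis consisting of the $\delta^\alpha T^N$ such that
  $N$ is at most the degree of $\delta^\alpha$ in the expanding substitutions.
  The corresponding monoid of exponents is generated by those of the $\delta_i$
  and of the $\sigma_iT$ with $\sigma_i$ expanding. By~\eqref{eq:leading} and
  Lemma~\ref{lem:noetherian}, $\tilde R$ is left Noetherian. The $\tilde R$-module
  $\bigoplus_N\m^NM\,T^N$ is generated by the $e_l$. Its graded submodule
  $\bigoplus_N(M'\cap\m^NM)\,T^N$ is therefore generated by finitely many
  homogeneous elements, and any $N$ larger than their degrees is suitable.
\end{proof}

\begin{proposition}
  \label{prop:torsion}
  The linearized module of a regular solution is $\Cl_2$-torsion.
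\end{proposition}
\begin{proof}
  We first show that $M/\m^NM$ is a torsion $R_0$-module for every $N$. It is
  enough to consider the quotients $\m^jM/\m^{j+1}M$. Such a quotient is generated
  over $R_0$ by the elements $\tau e_l$, where $\tau$ is a product of $j$
  expanding substitutions. By regularity, there is a nonzero $E\in R_0$ with
  $Ee_l\in\m M$. The commutation rules give $\tau E=E'\tau$ for some $E'\in R_0$,
  which is nonzero because $R$ is a domain. Then $E'\tau e_l\in\m^{j+1}M$. The
  generators are thus torsion, and so is the quotient by the Ore condition.

  Let now $\rho\in M$, and let $N$ be given by Lemma~\ref{lem:artin-rees} for
  $M'=R\rho$. There is a nonzero $E\in R_0$ such that
  \[
    E\rho\in R\rho\cap\m^NM\subseteq\m\rho.
  \]
  Hence $(E-B)\rho=0$ for some $B\in\m$, and $(E-B)_0=E\neq0$.
\end{proof}

We can now state our main result.

\begin{theorem}
  \label{thm:main}
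  Consider the derivation $x\,d/dx$ together with an admissible family of
  substitutions, over a field $k$ as above. There is an algorithm which, given a
  system $P$, a computable regular solution $y\in\Qbar((x))^n$ and a polynomial
  $Q\in\Pol$, decides whether $Q(y)=0$.
\end{theorem}
\begin{proof}
  The class $\Cl_2$ is controlled by Lemma~\ref{lem:indicial}, and the linearized
  module is $\Cl_2$-torsion by Proposition~\ref{prop:torsion}. We conclude by
  Theorem~\ref{thm:criterion}.
\end{proof}

\begin{corollary}
  Under the hypotheses of Proposition~\ref{prop:regular}, let $y_1,\ldots,y_n$ be
  series each of which satisfies a nonzero differential-difference equation. The
  field generated over $k$ by all their transforms has computable operations and
  decidable equality.
\end{corollary}
\begin{proof}
  By Propositions~\ref{prop:regular} and~\ref{prop:computable}, the tuple $y$ is a
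  computable regular solution of some system. Represent the elements of the field
  as fractions $Q(y)/Q'(y)$ and apply Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
  Regularity cannot be omitted from Theorem~\ref{thm:main}. Given a Turing
  machine, let $y=x^w$ if it halts after exactly $w$ steps, and $y=0$ if it does
  not halt. This is a computable solution of $y(x^2)=y(x)^2$, and one cannot
  decide whether it is zero.
\end{remark}

\begin{remark}
  The use of the Skolem problem in Lemma~\ref{lem:zeros} cannot be avoided either.
  After discarding finitely many terms, splitting into residue classes and
  multiplying by a geometric sequence, a linear recurrence sequence takes the form
  $u_w=\sum_{\alpha\in\N^r}f_\alpha(w)(q^\alpha)^w$ with multiplicatively
  independent $q_1,\ldots,q_r$. If $u$ is not identically zero, the computable
  series $y=\sum_{u_w=0}x^w$ is a regular solution of
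  $\sum_\alpha\sigma^\alpha f_\alpha(\theta)\,Y=0$, where $\sigma_i$ is the
  dilation by $q_i$. It vanishes if and only if $u$ has no zero.
\end{remark}

\begin{remark}
  The choice $C=\Qbar$ only matters for Lemma~\ref{lem:zeros}. When $\Gamma$ is
  trivial, as it is for shifts and Mahler operators, the proof applies to any
  computable field of characteristic zero over which one can bound the integer
  roots of a nonzero polynomial.
\end{remark}

\section{Future work}
We have shown that identities between regular solutions of differential-difference
equations have finite certificates. Our algorithm finds them by exhaustive search,
and we have no complexity bound for it. A practical version could build the
witnesses of Proposition~\ref{prop:basis} by elimination, treating as relations
the expressions which vanish to high order, and use Lemma~\ref{lem:sound} to
validate these guesses afterwards.

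The hypothesis that the substitutions commute is used both in the construction of
the local basis and through the Ore condition. For substitutions generating a free
monoid, two linear equations need not satisfy any compatibility relation, and our
argument provides no certificate. We do not know whether the zero test problem is
decidable in this case.

Finally, all our equations involve finitely many operators. The generating series
of unordered trees of unbounded degree satisfies
$y(x)=x\exp\bigl(\sum_{i\geq1}y(x^i)/i\bigr)$, in which all Mahler operators occur
at once. The same exponential construction produces the generating series of
integer partitions, so that a zero test for it would have to account for modular
identities. We expect this to require transcendence results in addition to the
methods used here.

\end{document}
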